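\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oU}{\overline{U}}
\newcommand{\ou}{\overline{u}}
\DeclareMathOperator*{\argmin}{argmin}
\allowdisplaybreaks

\title{One-Shot Coding over General Noisy Networks\\ via a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{one-shot} coding theorem bounds the error of a code that uses every source and channel a single time. Liu and Li proved such a theorem for all acyclic discrete networks. Their proof rests on the generalized Poisson matching lemma, a recursive refinement of the decoder's distribution, and a coupling with a genie-aided network.

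We give a short, self-contained proof of the same theorem, with the same constants, that uses none of these. Each decoding step minimizes an explicit product of codebook entries, and its error is estimated by one union bound. The network is then analyzed one outcome at a time. This yields a pointwise lower bound on the distribution induced by the code, which implies both the public-randomness and the deterministic form of the theorem.
\end{abstract}

\section{Introduction}

\subsection{Background of One-Shot Coding over Networks}

One-shot information theory asks what can be guaranteed when the sources and channels are arbitrary and are not repeated. The basic example is channel coding. For any input distribution, one of $\mathsf L$ messages can be sent with error probability
\begin{equation}
P_e\le \EE\big[\min\{\mathsf L\,2^{-\iota(X;Y)},\,1\}\big],
\label{eq:p2p}
\end{equation}
where $\iota$ is the information density~\cite{ppv}. To prove this, one conditions on the transmitted codeword and the channel output, and takes a union bound over the wrong codewords.

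Several techniques extend \eqref{eq:p2p} to many users. Verd\'u~\cite{verdu} used one-shot covering and packing lemmas, and Yassaee, Aref and Gohari~\cite{yag} used stochastic encoders and decoders. Li and Anantharam~\cite{pml} introduced the Poisson matching lemma, building on the Poisson functional representation of Li and El Gamal~\cite{sfrl}.

Liu and Li~\cite{liuli} obtained one bound for every \emph{acyclic discrete network}, a one-shot form of the model of Lee and Chung~\cite{leechung}. It is the main theorem of Liu's thesis~\cite[Section 3.4]{thesis}, where it is applied to relay, multiple access, broadcast and cascade problems. Their proof~\cite[Section 3.2 and Appendix A]{thesis}, the only one we know, has several layers. The generalized Poisson matching lemma bounds the expected rank of a codeword. The decoder turns ranks into a ``refined'' distribution, repeats this recursively over the codebooks, and takes a marginal. The recursion is unwound by nested conditional expectations, using the exponential process refinement lemma. Finally, the network is coupled with a genie-aided copy and the error is split according to the first mistake.

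\subsection{Our Contributions}

We show that the network theorem can be proved in much the same way as \eqref{eq:p2p}. There are two simplifications.

\begin{enumerate}
\item \textbf{A closed-form decoder.} The bound to be proved is a product of likelihood ratios, whose numerators the decoder does not know. We replace each numerator by a codebook entry and minimize the resulting product. A union bound and one elementary integral give exactly the required error term. No ranks, refined distributions or matching lemmas are needed.

\item \textbf{One outcome at a time.} We fix a possible outcome of the whole network and bound from below the probability that the code produces it. Each encoder then imposes a condition on its own codebook only, so the codebooks stay independent. No genie or coupling is needed, and the conclusion is pointwise.
\end{enumerate}

Section~\ref{sec:efr} recalls the codebooks and Section~\ref{sec:score} analyzes the decoder. Sections~\ref{sec:model} and~\ref{sec:main} state the model and the theorem, and Section~\ref{sec:relay} works out an example. The complete proof consists of Lemma~\ref{lem:race}, Lemma~\ref{lem:score} and Appendix~\ref{app:proof}. It invokes no result from the works cited.

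\section{Exponential Functional Representation}
\label{sec:efr}

\subsection{Notations}

All alphabets are finite. We write $[i..j]=\{i,\ldots,j\}$, $[j]=[1..j]$, $x^i=(x_1,\ldots,x_i)$, and $v_{>k}$ for the coordinates of $v$ after the $k$-th. The information density is $\iota(A;B)=\log_2(P_{A|B}(A|B)/P_A(A))$, and the total variation distance is $\delta_{\mathrm{TV}}(P,\tilde P)=\max_{\mathcal E}(\tilde P(\mathcal E)-P(\mathcal E))$. We put $z/0=\infty$ for $z>0$ and break ties in a fixed order. A conditional distribution derived from a joint distribution is taken to be a point mass at conditioning values of probability zero.

\subsection{Selection by an Exponential Process}

\begin{definition}[Exponential functional representation~\cite{sfrl}]
An \emph{exponential process} on $\mathcal V$ is a family $Z=(Z(v))_{v\in\mathcal V}$ of i.i.d.\ $\mathrm{Exp}(1)$ variables. Under a distribution $p$ on $\mathcal V$, the process \emph{selects} $\argmin_v Z(v)/p(v)$.
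\end{definition}

The following facts are standard (see~\cite{sfrl,maddison}). We include the proof.

\begin{lemma}
\label{lem:race}
Suppose $p(u)>0$, and let $G$ be the event that $Z$ selects $u$ under $p$. Then
\[
\PP(G)=p(u),\qquad \EE[Z(u)\,|\,G]=p(u).
\]
Given $G$ and $Z(u)$, the entries $Z(v)$, $v\ne u$, are independent, and each is stochastically larger than $\mathrm{Unif}[0,1]$, i.e., it is at most $t$ with probability at most $t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Given $Z(u)=z$, the event $G$ says, up to ties, that $Z(v)>zp(v)/p(u)$ for all $v\ne u$. Hence
\[
\PP(G,\ Z(u)\in\mathrm dz)=e^{-z}\prod_{v\ne u}e^{-zp(v)/p(u)}\,\mathrm dz=e^{-z/p(u)}\,\mathrm dz .
\]
Integrating $1$ and $z$ gives the two identities. By memorylessness, the other entries are conditionally independent $\mathrm{Exp}(1)$ variables shifted to the right, and $1-e^{-t}\le t$.
\end{proof}

\subsection{Discussions on Other Existing Techniques}

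We keep the codebooks, the encoders and the order of decoding of Liu and Li~\cite{liuli}, including their use of the chain rule. What changes is the decoding rule and the analysis. Weighting candidates by their ranks goes back to Li and Anantharam~\cite{pml}, and the factor $Z/q+1$ below may be seen as a continuous substitute for a rank. With one codebook, Lemma~\ref{lem:score} reduces to a weak form of their Poisson matching lemma. List versions of that lemma were given by Rowan, Phan and Khisti~\cite{rowan}.

Summing pairwise error probabilities is classical~\cite{ppv}. Elkayam and Feder~\cite{ef} recently developed this approach for several one-shot problems, including the two-user multiple access channel. Bounding the probability of \emph{correct} operation from below, term by term in the joint distribution, is the approach of Yassaee, Aref and Gohari~\cite{yag}. We apply it to exponential codebooks.

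\section{Product Score Lemma}
\label{sec:score}

Let $Z_1,\ldots,Z_m$ be independent exponential processes on $\mathcal V_1,\ldots,\mathcal V_m$. Suppose that each has been used by an encoder to select a value. A decoder wants the first value, and may use the other processes without recovering their values. Its belief is a distribution $Q$ on $\mathcal V_1\times\cdots\times\mathcal V_m$, which we factor as
\[
Q(v)=\prod_{k=1}^m q_k(v),\qquad q_k(v):=Q(v_k\,|\,v_{>k}).
\]

\begin{definition}[Product score decoder]
\label{def:score}
The \emph{score} of a tuple $v$ is
\[
S(v):=\frac{Z_1(v_1)}{q_1(v)}\prod_{k=2}^m\bigg(\frac{Z_k(v_k)}{q_k(v)}+1\bigg).
\]
The decoder outputs $\hat V_1$, the first coordinate of $\argmin_v S(v)$.
\end{definition}

By Lemma~\ref{lem:race}, a selected entry has mean equal to the probability that its encoder assigned to it. So the mean score of the true tuple is a product of likelihood ratios. It remains to see that few wrong tuples have a smaller score.

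\begin{lemma}[Product score lemma]
\label{lem:score}
Fix $u$ with $Q(u)>0$, and distributions $p_k$ on $\mathcal V_k$ with $p_k(u_k)>0$. Let $G$ be the event that $Z_k$ selects $u_k$ under $p_k$ for every $k\in[m]$. Then
\[
\PP(\hat V_1\ne u_1\,|\,G)\le\frac{p_1(u_1)}{q_1(u)}\prod_{k=2}^m\big(\ln|\mathcal V_k|+1\big)\bigg(\frac{p_k(u_k)}{q_k(u)}+1\bigg).
\]
\end{lemma}

\begin{proof}
The processes remain independent given $G$, since $G$ constrains each one separately. Write $\PP'$ and $\EE'$ for conditioning on $G$ and $Z_1(u_1),\ldots,Z_m(u_m)$. Under $\PP'$, the score $s:=S(u)$ is a finite constant. By Lemma~\ref{lem:race}, all the other entries are independent and stochastically larger than $\mathrm{Unif}[0,1]$. For $k\ge2$, let
\[
w_k(v):=\EE'\bigg[\frac{q_k(v)}{q_k(v)+Z_k(v_k)}\bigg],
\]
which depends only on $v_k,\ldots,v_m$. For fixed $v_{>k}$, with $n:=|\mathcal V_k|-1$,
\begin{equation}
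\sum_{v_k}w_k(v)
\stackrel{(a)}{\le}1+\int_0^1\sum_{v_k\ne u_k}\frac{q_k(v)}{q_k(v)+t}\,\mathrm dt
\stackrel{(b)}{\le}1+\int_0^1\frac{n}{1+nt}\,\mathrm dt
=1+\ln|\mathcal V_k| .
\label{eq:mass}
\end{equation}
Here $(a)$ bounds the term $v_k=u_k$ by $1$ and replaces each other entry by a uniform variable. Step $(b)$ holds because $q\mapsto q/(q+t)$ is increasing and concave, and the $n$ values $q_k(v)$ sum to at most $1$.

An error requires a tuple $v$ with $v_1\ne u_1$ and $S(v)\le s$. By the union bound,
\begin{align*}
\PP'(\hat V_1\ne u_1)
&\le\sum_{v:\,v_1\ne u_1}\PP'\bigg(Z_1(v_1)\le s\,q_1(v)\prod_{k=2}^m\frac{q_k(v)}{q_k(v)+Z_k(v_k)}\bigg)\\
&\stackrel{(c)}{\le}s\sum_v q_1(v)\prod_{k=2}^m w_k(v)
\ \stackrel{(d)}{\le}\ s\prod_{k=2}^m\big(\ln|\mathcal V_k|+1\big),
\end{align*}
where $(c)$ uses $\PP'(Z_1(v_1)\le t)\le t$ and the independence of the processes, and $(d)$ sums over $v_1,v_2,\ldots,v_m$ in this order, using \eqref{eq:mass}. Now average over the entries $Z_k(u_k)$. Given $G$ they are independent with means $p_k(u_k)$, so
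\[
\EE[s\,|\,G]=\frac{p_1(u_1)}{q_1(u)}\prod_{k=2}^m\bigg(\frac{p_k(u_k)}{q_k(u)}+1\bigg).\qedhere
\]
\end{proof}

\section{Network Model}
\label{sec:model}

We use the model of~\cite{liuli,thesis}. An \emph{acyclic discrete network (ADN)} is a list of channels $(P_{Y_i|X^{i-1},Y^{i-1}})_{i\in[N]}$. Nodes $1,\ldots,N$ act in turn, with node $i$ receiving $Y_i$ and emitting $X_i$. Sources, messages and states are all represented by the $Y_i$.

\begin{definition}
A \emph{public-randomness coding scheme} consists of a random variable $W$ and functions $f_1,\ldots,f_N$. After $W$ is drawn, for $i=1,\ldots,N$ the $i$-th channel generates $\tilde Y_i$ from $(\tilde X^{i-1},\tilde Y^{i-1})$ with fresh randomness, and node $i$ emits $\tilde X_i=f_i(\tilde Y_i,W)$. The scheme is \emph{deterministic} if $W$ is constant.
\end{definition}

Tildes mark the \emph{actual} variables produced by a scheme. The aim is to make them behave like prescribed \emph{ideal} variables, which carry no tilde.

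\section{Main Theorem for Acyclic Discrete Networks}
\label{sec:main}

Fix an ADN. For each node $i$, choose the following.
\begin{itemize}
\item Distinct indices $a_{i,1},\ldots,a_{i,d_i}\in[i-1]$ and an integer $0\le d_i'\le d_i$. Write $\oU_{i,k}=U_{a_{i,k}}$, $\oU_{i,\mathcal S}=(\oU_{i,k})_{k\in\mathcal S}$ and $\oU'_i=\oU_{i,[d_i']}$. Node $i$ is to recover $\oU'_i$, and uses the rest of its list only as an aid.
\item An auxiliary alphabet $\mathcal U_i$ and conditional distributions $P_{U_i|Y_i,\oU'_i}$ and $P_{X_i|Y_i,U_i,\oU'_i}$.
\end{itemize}
The ideal distribution of $(X^N,Y^N,U^N)$ assigns to an outcome $\omega=(x^N,y^N,u^N)$ the probability
\begin{equation}
P(\omega)=\prod_{i=1}^N P(y_i|x^{i-1},y^{i-1})\,P(u_i|y_i,\ou'_i)\,P(x_i|y_i,u_i,\ou'_i).
\label{eq:ideal}
\end{equation}
With information densities computed under $P$, define for $j\in[d_i']$
\begin{align}
B_{i,j}&:=\gamma_{i,j}\prod_{k=j}^{d_i}\Big(2^{-\iota(\oU_{i,k};\,\oU_{i,[d_i]\setminus[j..k]},Y_i)+\iota(\oU_{i,k};\,\oU'_{a_{i,k}},Y_{a_{i,k}})}+\one\{k>j\}\Big),
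\label{eq:B}\\
\gamma_{i,j}&:=\prod_{k=j+1}^{d_i}\big(\ln|\mathcal U_{a_{i,k}}|+1\big),
\qquad\qquad B:=\sum_{i=1}^N\sum_{j=1}^{d_i'}B_{i,j}.\nonumber
\end{align}
Thus $B$ is a nonnegative function of the outcome. The two forms of the theorem are as follows.

\begin{theorem}[Liu and Li~\cite{liuli,thesis}]
\label{thm:main}
For every ADN and every choice as above, some public-randomness coding scheme achieves
\[
\delta_{\mathrm{TV}}\big(P_{X^N,Y^N},\,P_{\tilde X^N,\tilde Y^N}\big)\le\EE\big[\min\{B,1\}\big].
\]
\end{theorem}

\begin{theorem}[Liu and Li~\cite{liuli,thesis}]
\label{thm:det}
In the same setting, for every set $\mathcal E$ of pairs $(x^N,y^N)$, some deterministic coding scheme achieves
\[
\PP\big((\tilde X^N,\tilde Y^N)\in\mathcal E\big)\le\EE\Big[\min\big\{\one\{(X^N,Y^N)\in\mathcal E\}+B,\,1\big\}\Big].
\]
\end{theorem}

Both follow from a pointwise statement, proved in Appendix~\ref{app:proof}.

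\begin{proposition}
\label{prop:point}
There is a public-randomness coding scheme, in which node $i$ also computes a value $\tilde U_i\in\mathcal U_i$, such that the distribution $\tilde P$ of $(\tilde X^N,\tilde Y^N,\tilde U^N)$ satisfies
\[
\tilde P(\omega)\ge P(\omega)\big(1-B(\omega)\big)\qquad\text{whenever }P(\omega)>0.
\]
\end{proposition}

\begin{remark}
The alphabet sizes enter only through \eqref{eq:mass}. Evaluating the first integral there gives $\sum q\ln(1+1/q)\le(1+h)\ln2$, where $h$ is the entropy of $Q(\cdot\,|\,v_{>k})$ in bits. Hence each factor $\ln|\mathcal U_{a_{i,k}}|+1$ of $\gamma_{i,j}$ may be replaced by $1+(1+h_{\max})\ln 2$ when this is smaller. Here $h_{\max}$ is the largest entropy of $\oU_{i,k}$ given a value of $(\oU_{i,[d_i]\setminus[j..k]},Y_i)$.
\end{remark}

\section{One-shot Relay Channel}
\label{sec:relay}

We illustrate the decoder on the relay channel of~\cite[Section 3.5]{thesis}. A message $M\sim\mathrm{Unif}[\mathsf L]$ is encoded into $X$. The relay receives $Y_{\mathrm r}$ through $P_{Y_{\mathrm r}|X}$ and emits $X_{\mathrm r}$. The destination receives $Y$ through $P_{Y|X,Y_{\mathrm r},X_{\mathrm r}}$ and estimates $M$.

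\begin{corollary}[Liu and Li~\cite{liuli,thesis}]
Choose $P_X$, $P_{U|Y_{\mathrm r}}$ and a function $X_{\mathrm r}=x_{\mathrm r}(Y_{\mathrm r},U)$. Some deterministic scheme has error probability
\[
P_e\le\EE\Big[\min\Big\{(\ln|\mathcal U|+1)\,\mathsf L\,2^{-\iota(X;U,Y)}\big(2^{-\iota(U;Y)+\iota(U;Y_{\mathrm r})}+1\big),\,1\Big\}\Big].
\]
\end{corollary}

\begin{proof}
Take $(Y_1,Y_2,Y_3)=(M,Y_{\mathrm r},Y)$, $U_1=(X,M)$ and $U_2=U$, with $X\sim P_X$ independent of $M$. Nodes $1$ and $2$ decode nothing, and emit $X$ and $X_{\mathrm r}$. Node $3$ has the list $(1,2)$ and $d_3'=1$, and emits the message component of $U_1$. Under the ideal distribution it makes no error, and $M$ is independent of $(X,U,Y)$. Hence $B=B_{3,1}$ is the first argument of the minimum, and Theorem~\ref{thm:det} applies.
\end{proof}

In this example the entire operation of the destination is to output the $m$-component of
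\[
\argmin_{x,m,u}\ \frac{Z_1(x,m)}{P_{X|U,Y}(x|u,y)}\bigg(\frac{Z_2(u)}{P_{U|Y}(u|y)}+1\bigg),
\]
where $Z_1$ and $Z_2$ are the codebooks of the sender and the relay.

\section{Discussion and Conclusion}

The one-shot theorem for acyclic discrete networks follows from the memorylessness of the exponential distribution and a union bound. The product in \eqref{eq:B} is the mean score of the true tuple. The factor $\gamma_{i,j}$ bounds the expected number of wrong tuples per unit of score. Since the statement is unchanged, so are the applications in~\cite[Chapter 3]{thesis}.

\subsection*{Future Directions}

Like the original theorem, our proof is for finite alphabets. The score has an obvious analogue for Poisson processes, but the sum in \eqref{eq:mass} then diverges, so continuous alphabets would need a different weight. We also have not determined whether some other scheme can remove the factors $\gamma_{i,j}$ altogether.

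\appendix
\section{Proofs of Proposition~\ref{prop:point}, Theorem~\ref{thm:main} and Theorem~\ref{thm:det}}
\label{app:proof}

\paragraph{Coding scheme.}
The public randomness $W$ consists of an exponential process $Z_i$ on $\mathcal U_i$ and a uniform variable $R_i$ for each $i\in[N]$, all independent. On receiving $y_i$, node $i$ does the following.
\begin{enumerate}
\item For $j=1,\ldots,d_i'$, it computes $\hat u_{i,j}$ by the product score decoder (Definition~\ref{def:score}), with the processes $Z_{a_{i,j}},\ldots,Z_{a_{i,d_i}}$ and the distribution
\[
Q=P_{\oU_{i,[j..d_i]}\,|\,\oU_{i,[j-1]},Y_i}(\,\cdot\,|\,\hat u_{i,[j-1]},y_i).
\]
Put $\hat u'_i=\hat u_{i,[d_i']}$.
\item It lets $\tilde U_i$ be the value that $Z_i$ selects under $P_{U_i|Y_i,\oU'_i}(\cdot\,|\,y_i,\hat u'_i)$.
\item It uses $R_i$ to draw $\tilde X_i$ from $P_{X_i|Y_i,U_i,\oU'_i}(\cdot\,|\,y_i,\tilde U_i,\hat u'_i)$.
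\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
Fix $\omega=(x^N,y^N,u^N)$ with $P(\omega)>0$, and let $p_i=P_{U_i|Y_i,\oU'_i}(\cdot\,|\,y_i,\ou'_i)$. Since $\omega$ is fixed, the following events depend on the codebooks alone:
\begin{itemize}
\item $G_i$: the process $Z_i$ selects $u_i$ under $p_i$;
\item $D_{i,j}$: the $j$-th decoder of node $i$, run on the inputs $(\ou_{i,[j-1]},y_i)$, returns $\ou_{i,j}$.
\end{itemize}
Let $G=\bigcap_iG_i$ and $D=\bigcap_{i,j}D_{i,j}$. The $G_i$ concern different codebooks, so Lemma~\ref{lem:race} gives $\PP(G)=\prod_ip_i(u_i)$.

If the codebooks lie in $G\cap D$, then node $i$, on receiving $y_i$, decodes $\ou'_i$ and selects $u_i$. Given such codebooks, the network therefore produces $\omega$ with probability
\[
K:=\prod_{i=1}^NP(y_i|x^{i-1},y^{i-1})\,P(x_i|y_i,u_i,\ou'_i).
\]
By \eqref{eq:ideal}, $P(\omega)=K\,\PP(G)$. Hence
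\begin{equation}
\tilde P(\omega)\ge K\,\PP(G\cap D)=P(\omega)\,\PP(D\,|\,G)\ge P(\omega)\Big(1-\sum_{i,j}\PP(D_{i,j}^{\mathrm c}\,|\,G)\Big).
\label{eq:point}
\end{equation}

The event $D_{i,j}$ involves only the distinct codebooks $Z_{a_{i,k}}$, $k\in[j..d_i]$, so conditioning on the other $G_\ell$ has no effect. Apply Lemma~\ref{lem:score} to these codebooks and the tuple $\ou_{i,[j..d_i]}$. Its positivity assumptions hold because $P(\omega)>0$. The ratio that it assigns to the codebook $Z_{a_{i,k}}$ is
\[
\frac{P(\ou_{i,k}\,|\,\ou'_{a_{i,k}},y_{a_{i,k}})}{P(\ou_{i,k}\,|\,\ou_{i,[j-1]},\ou_{i,[k+1..d_i]},y_i)} .
\]
Dividing the numerator and the denominator by $P(\ou_{i,k})$ shows that this is the power of $2$ in \eqref{eq:B}. Thus $\PP(D_{i,j}^{\mathrm c}\,|\,G)\le B_{i,j}(\omega)$, and \eqref{eq:point} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:det}]
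Fix any $\mathcal E$. Sum the bound $\tilde P(\omega)\ge P(\omega)\max\{1-B(\omega),0\}$ over the outcomes with $P(\omega)>0$ and $(x^N,y^N)\notin\mathcal E$, and subtract from $1$. This gives
\begin{equation}
\PP\big((\tilde X^N,\tilde Y^N)\in\mathcal E\big)\le\EE\Big[\min\big\{\one\{(X^N,Y^N)\in\mathcal E\}+B,\,1\big\}\Big].
\label{eq:final}
\end{equation}
The right side is at most $\PP((X^N,Y^N)\in\mathcal E)+\EE[\min\{B,1\}]$. The scheme does not depend on $\mathcal E$, so maximizing over $\mathcal E$ proves Theorem~\ref{thm:main}. The left side of \eqref{eq:final} is an average over $W$, so some fixed value of $W$ satisfies the same bound. This proves Theorem~\ref{thm:det}.
\end{proof}

\end{document}
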